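\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Jumps of entropy via first returns]{An elementary bound on the jumps of entropy for $C^r$ interval and circle maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37B40; Secondary 37E05, 37E10}

\begin{abstract}
We give a short proof of Burguet's theorem that, at a $C^r$ interval or circle map $f$, the topological entropy cannot jump above $\max(h_{top}(f),R(f)/r)$, where $R(f)$ is the growth rate of $\|(f^n)'\|_\infty$. The proof rests on Rolle's theorem and on a renewal equation for matrices of a fixed finite size.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the amount by which the topological entropy can increase under a small $C^r$ perturbation, $1\le r\le+\infty$, of a map of $X=[0,1]$ or $X=\mathbb R/\mathbb Z$. For a $C^1$ map $f$ of $X$ we write
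$$R(f)=\lim_n\frac1n\log^+\|(f^n)'\|_\infty .$$

In dimension one the entropy is lower semicontinuous in the $C^0$ topology, by the work of M.~Misiurewicz and W.~Szlenk on horseshoes \cite{MS,Mis}. It is continuous in the $C^1$ topology among maps with a bounded number of monotone pieces \cite{Mis95}. Without such a bound, Y.~Yomdin's theory \cite{Yom} shows that the jump at $f$ in the $C^r$ topology is at most $R(f)/r$. D.~Burguet \cite{Bur15} improved the resulting sum $h_{top}(f)+R(f)/r$ to a maximum, and showed that the new bound is attained at certain homoclinic tangencies. We reprove his theorem in the strongest form given in \cite{Bur15}.

\begin{mainthm}[Burguet]
Let $1\le r\le+\infty$, not necessarily an integer, and let $f$ be a $C^r$ map of $X$. If a sequence $(g_k)_k$ of maps of $X$ is bounded in $C^r$ and converges to $f$ in $C^1$, then
$$\limsup_k h_{top}(g_k)\le\max\left(h_{top}(f),\frac{R(f)}r\right).$$
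In particular this holds when $g_k\to f$ in the $C^r$ topology.
\end{mainthm}

For $r=+\infty$, boundedness means boundedness in every finite order, and $R(f)/r=0$.

The proof in \cite{Bur15} goes through the convergence of Buzzi--Hofbauer diagrams. It needs an isomorphism theorem for these countable Markov shifts and a bound on the entropy of measures escaping to infinity, both of which come from \cite{Buz,BR,Bur14}. A second route was found by A.~Delplanque and H.~Li \cite{DL}, following work on surface diffeomorphisms \cite{BCS,Bur24}. They split orbits into hyperbolic and neutral blocks and treat the latter with a reparametrization lemma of Yomdin type. Their method also yields continuity properties of Lyapunov exponents, which we do not address.

The proof below involves no invariant measures, infinite diagrams or reparametrizations, and it treats the interval and the circle together. From entropy theory it needs only the definition by separated sets and the identity $h_{top}(f^n)=nh_{top}(f)$. In fact it bounds the growth of length. For a $C^1$ map $g$ put
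$$V_n(g)=\int_X|(g^n)'|\,dx,\qquad v(g)=\limsup_n\frac1n\log^+V_n(g).$$

\begin{prop}\label{length}
Every $C^r$ map $f$ of $X$ satisfies
$$h_{top}(f)\le v(f)\le\max\left(h_{top}(f),\frac{R(f)}r\right).$$
If $h_{top}(f)\ge R(f)/r$, then $\frac1n\log^+V_n(f)$ converges to $h_{top}(f)$.
\end{prop}

This formula for the entropy is known for piecewise monotone maps \cite{MS} and for $C^\infty$ maps \cite{Koz}. Y.~Zang \cite{Zang} proved its analogue for $C^r$ surface diffeomorphisms and asked whether it holds for $C^r$ interval maps.

The idea is to cut $X$ into $q$ equal cells, and to cut the successive images of these cells at the critical points and at the ends of the cells. Give a piece of length $\ell$ the weight $\ell^{1/r}$. By Rolle's theorem, the total weight of the pieces that have not yet grown back to a whole cell is multiplied at each step by at most $C_r\|g'\|_\infty^{1/r}$. Any faster growth is therefore governed by a $q\times q$ matrix of power series counting first returns to whole cells, and these series converge uniformly in $g$. In the limit, the traces of the powers of this matrix are controlled by horseshoes of $f$.

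Several ingredients are borrowed. Lemma \ref{rolle} is a version of a classical estimate on the $1/r$-variation of a $C^r$ function (see \cite{LP}). It is close to the counting lemma \cite[Lemma 4.1]{DM}, which is also used in \cite{Bur15}. Stopping a piece when it reaches full size is the principle of Young's towers \cite{You}. One-step estimates for short pieces, and the grouping of pieces by their last long ancestor, come from the growth lemmas for billiards \cite{Che,BD}. First return series are a standard tool for countable Markov chains \cite{VJ,GS}, and the comparison of first returns of $g_k$ with loops of the limit system already appears, for infinite graphs, in \cite[Section 2]{Bur15}. Our contribution is to combine these ideas on a fixed finite grid.

Section 2 contains a statement about matrices. The Main Theorem is proved in Section 3, and Proposition \ref{length} in Section 4.

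\section{Convergence of matrix renewal series}

Let $(F_n)_{n\ge1}$ be $q\times q$ matrices with nonnegative entries. Their \textbf{renewal sequence} is defined by
\begin{equation}\label{renewal}
A_0=\mathrm{Id},\qquad A_n=\sum_{m=1}^nF_mA_{n-m}\quad(n\ge1).
\end{equation}
Thus $A_n$ is the sum of all products $F_{n_1}\cdots F_{n_l}$ with $n_1+\dots+n_l=n$. If $z>0$ and $F(z)=\sum_{n\ge1}z^nF_n$ converges, we therefore have, with entries in $[0,+\infty]$,
\begin{equation}\label{series}
\sum_{n\ge0}z^nA_n=\sum_{l\ge0}F(z)^l .
\end{equation}

\begin{prop}\label{matrix}
For each $k$ let $(F_{k,n})_{n\ge1}$ be nonnegative $q\times q$ matrices, with renewal sequence $(A_{k,n})_{n\ge0}$. Suppose that there are $C,b>0$ such that
\begin{itemize}
\item[(i)] the entries of $F_{k,n}$ are at most $Cb^n$ for all $k$ and $n$;
\item[(ii)] $\limsup_k\tr A_{k,n}\le Cb^n$ for each $n\ge1$.
\end{itemize}
Let $0<z<1/b$. Then $\sum_nz^nA_{k,n}$ converges for all large $k$.
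\end{prop}

\begin{proof}
Suppose the series diverges along a subsequence. By (i) and a diagonal extraction we may assume that, along it, $F_{k,n}$ tends to a matrix $F_n$ for each $n$. Then $A_{k,n}\to A_n$, where $(A_n)_n$ is the renewal sequence of $(F_n)_n$. By dominated convergence, $B_k=\sum_nz^nF_{k,n}$ tends to $B=F(z)$. By (\ref{series}) and (ii),
$$\sum_l\tr B^l=\sum_nz^n\tr A_n<+\infty .$$
The terms are nonnegative, so $\sum_lt^l\tr B^l$ is a bounded holomorphic function on the disc $|t|<1$. Near $0$ it equals $\sum_i(1-\lambda_it)^{-1}$, where $\lambda_1,\dots,\lambda_q$ are the eigenvalues of $B$. This rational function thus has no pole in the closed unit disc, that is, $|\lambda_i|<1$ for all $i$. Hence $B_k$ has spectral radius less than $1$ for large $k$, and $\sum_lB_k^l$ converges. By (\ref{series}) this is a contradiction.
\end{proof}

\section{Proof of the Main Theorem via first returns}

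\subsection{Branches and first returns}

Assume for the moment that $1<r<+\infty$, and write $r=s+\alpha$ with an integer $s\ge1$ and $0<\alpha\le1$. Given $\Lambda\ge1$ and $H>0$, let $\mathcal C(\Lambda,H)$ be the set of $C^r$ maps $g$ of $X$ such that $\|g'\|_\infty\le\Lambda$ and $g^{(s)}$ is $\alpha$-H\"older with constant $H$. On the circle, intervals are arcs, and derivatives and monotonicity refer to a lift. We fix an integer $q\ge2$ and a number $a$ by
\begin{equation}\label{constants}
Hq^{1-r}\le\Lambda,\qquad a=4s\Lambda^{1/r}.
\end{equation}
Note that $a$ does not depend on $H$. Let $G=\{i/q:0\le i\le q\}\subset X$. The $q$ components of $X\setminus G$ are the \textbf{cells}.

Let $g\in\mathcal C(\Lambda,H)$. A \textbf{branch of level $n$}, or $n$-branch, is a connected component of the open set
$$U_n=\{x\in X:\ (g^n)'(x)\ne0\text{ and }g^j(x)\notin G\text{ for }0\le j\le n\}.$$
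The $0$-branches are the cells. An $n$-branch $J$ is mapped by $g^n$ diffeomorphically onto an open subinterval of a cell. For each $0\le m\le n$ it lies in a unique $m$-branch, its \textbf{ancestor} of level $m$. We say that $J$ is
\begin{itemize}
\item \textbf{full} if $g^n(J)$ is a whole cell;
\item \textbf{short} if none of its ancestors of levels $1,\dots,n$ is full;
\item a \textbf{first return} if $n\ge1$, $J$ is full, and its ancestor of level $n-1$ is short.
\end{itemize}
The cells are both full and short.

We have $U_{m+n}=U_m\cap g^{-m}U_n$. So if $J$ is an $m$-branch, $g^m$ sends the $(m+n)$-branches in $J$ bijectively to the components of $g^m(J)\cap U_n$. If $J$ is full, these components are exactly the $n$-branches in the cell $g^m(J)$, and the bijections preserve inclusions and fullness.

Let $A_n(g)$ be the $q\times q$ matrix, indexed by the cells, whose $(Q,Q')$ entry is the number of $n$-branches $J\subset Q$ with $g^n(J)=Q'$. This number is at most $\Lambda^n$, since each such $J$ has length $|J|\ge\Lambda^{-n}|Q|$. Define $F_n(g)$ in the same way, counting only first returns. Sorting the full $n$-branches by their first full ancestor of level $m\ge1$, we see that $A_n(g)$ and $F_n(g)$ satisfy (\ref{renewal}).

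\subsection{Bound on the short branches}

The next lemma is the only place where the H\"older constant $H$ is used.

\begin{lem}\label{rolle}
Let $g\in\mathcal C(\Lambda,H)$ and let $I$ be an open subinterval of a cell. Then, with $K$ ranging over the components of $I\cap\{g'\ne0\}$,
$$\sum_K\Big(\int_K|g'|\Big)^{1/r}\le2s\,(\Lambda|I|)^{1/r}.$$
\end{lem}

\begin{proof}
Suppose that an interval $T$ contains $s$ distinct zeros of $g'$. By Rolle's theorem each of $g',\dots,g^{(s)}$ vanishes somewhere in $T$. So $|g^{(s)}|\le H|T|^\alpha$ on $T$, and successive integrations give $\int_T|g'|\le H|T|^r$.

It is enough to bound the sum over finitely many components $K_1,\dots,K_N$, with left endpoints $x_1<\dots<x_N$. The points $x_2,\dots,x_N$ lie in $I$, so they are zeros of $g'$. For $i\le N-s$ the interval $[x_i,x_{i+s}]$ contains $K_i$ and $s$ of these zeros. Hence the term of $K_i$ is at most $H^{1/r}(x_{i+s}-x_i)$. By (\ref{constants}), these terms add up to at most
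$$sH^{1/r}|I|\le s(\Lambda|I|)^{1/r}.$$
There remain at most $s$ terms, and each is at most $(\Lambda|I|)^{1/r}$.
\end{proof}

\begin{lem}\label{short}
Let $g\in\mathcal C(\Lambda,H)$ and let $S_n$ be the sum of $|g^n(J)|$ over the short $n$-branches $J$. Then $S_n\le qa^n$, and the entries of $F_n(g)$ are at most $q^2\Lambda a^{n-1}$.
\end{lem}

\begin{proof}
Let $J$ be a short $n$-branch and $I=g^n(J)$. The $(n+1)$-branches in $J$ correspond to the components of $I\cap U_1$. These are obtained by cutting each interval $K$ of Lemma \ref{rolle} at the points of $g^{-1}G$. As $g$ is strictly monotone on $K$, there are finitely many cuts in $K$, and a piece between two consecutive cuts is mapped onto a cell. So each $K$ yields at most two short $(n+1)$-branches $J'$, and these satisfy $|g^{n+1}(J')|\le\int_K|g'|$. By Lemma \ref{rolle},
$$\sum_{J'\subset J,\ J'\text{ short}}|g^{n+1}(J')|^{1/r}\le a\,|g^n(J)|^{1/r}.$$
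Ancestors of short branches are short, so by induction the sum of $|g^n(J)|^{1/r}$ over the short $n$-branches is at most $qa^n$. Since $t\le t^{1/r}$ on $[0,1]$, we get $S_n\le qa^n$.

The integral of $|(g^n)'|$ over the union of the short $(n-1)$-branches is at most $\Lambda S_{n-1}$. Each first return of level $n$ contributes $1/q$ to it, so there are at most $q\Lambda S_{n-1}$ of them.
\end{proof}

\subsection{Comparison with the entropy}

We recall why length bounds entropy for any $C^1$ map $g$ of $X$. If $x<y$ are consecutive points of an $(n,\epsilon)$-separated set, viewed in $[0,1]$, then $\sum_{j<n}\int_x^y|(g^j)'|\ge\epsilon$. Such a set therefore has at most $1+\epsilon^{-1}\sum_{j<n}V_j(g)$ points. The entropy may be defined from separated sets with either a lower or an upper limit in $n$ \cite[Chapter 7]{Wal}, so
\begin{equation}\label{hv}
h_{top}(g)\le\liminf_n\frac1n\log\sum_{j<n}V_j(g)\le v(g).
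\end{equation}

\begin{lem}\label{upper}
Let $g\in\mathcal C(\Lambda,H)$ and $0<z<1/a$. If $\sum_nz^nA_n(g)$ converges, then $v(g)\le\log(1/z)$.
\end{lem}

\begin{proof}
The set $\{(g^n)'\ne0\}\setminus U_n$ is countable, because the maps $g^j$, $0\le j\le n$, are locally injective on $\{(g^n)'\ne0\}$. Hence $V_n(g)$ is the sum of $|g^n(J)|$ over all $n$-branches $J$. Group these by their last full ancestor. If it has level $m$, then $g^m(J)$ is a short $(n-m)$-branch. Writing $\|A\|$ for the sum of the entries of $A$, we obtain
$$V_n(g)\le\sum_{m=0}^n\|A_m(g)\|\,S_{n-m}.$$
By Lemma \ref{short}, $\sum_nz^nV_n(g)\le\frac q{1-az}\sum_mz^m\|A_m(g)\|<+\infty$. As $z<1$, the lemma follows.
\end{proof}

\begin{lem}\label{horseshoe}
If $g_k\in\mathcal C(\Lambda,H)$ converge uniformly to $f$, then for every $n\ge1$
$$\limsup_k\tr A_n(g_k)\le2q\,e^{nh_{top}(f)}.$$
\end{lem}

\begin{proof}
Fix a cell $Q$, and suppose that the $(Q,Q)$ entry of $A_n(g_k)$ is at least $N\ge1$ for infinitely many $k$. It suffices to show that $N\le2e^{nh_{top}(f)}$.

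For these $k$, the cell $Q$ contains $N$ disjoint intervals, each mapped onto $Q$ by $g_k^n$. Take a subsequence along which their endpoints converge. Since $g_k^n\to f^n$ uniformly, we get compact intervals $J_1,\dots,J_N\subset\overline Q$ with $\max J_i\le\min J_{i+1}$ and $f^n(J_i)\supset\overline Q$. None of them is a point, so $J_1,J_3,J_5,\dots$ are pairwise disjoint, say at mutual distance more than $\epsilon>0$. The image of each one under $f^n$ contains all of them. Hence every word of length $l$ in these intervals is the itinerary of some point under $f^n$. This gives an $(l,\epsilon)$-separated set for $f^n$ with at least $(N/2)^l$ points. Thus $nh_{top}(f)=h_{top}(f^n)\ge\log(N/2)$.
\end{proof}

\subsection{Proof of the Main Theorem for interval and circle maps}

Suppose first that $g_k\in\mathcal C(\Lambda,H)$ converge uniformly to $f$, and put $b=\max(a,e^{h_{top}(f)})$. By Lemmas \ref{short} and \ref{horseshoe}, the matrices $F_n(g_k)$ satisfy (i) and (ii) of Proposition \ref{matrix}. For each $0<z<1/b$, that proposition and Lemma \ref{upper} give $v(g_k)\le\log(1/z)$ for all large $k$. Therefore
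\begin{equation}\label{onestep}
\limsup_kv(g_k)\le\max\left(h_{top}(f),\ \log(4s)+\frac{\log\Lambda}r\right).
\end{equation}

Now let $(g_k)_k$ and $f$ be as in the Main Theorem, with $1<r<+\infty$. As in \cite{Yom,Bur15}, we conclude by passing to iterates. Fix $p\ge1$. By the chain rule, $(g_k^p)_k$ is bounded in $C^r$ and converges to $f^p$ in $C^1$. So for large $k$ we have $g_k^p\in\mathcal C(\Lambda,H)$, with $\Lambda=2\max(1,\|(f^p)'\|_\infty)$ and some $H$ independent of $k$. Moreover $v(g)\le v(g^p)/p$ for every $C^1$ map $g$, because $V_{n+1}(g)\le\|g'\|_\infty V_n(g)$. Applying (\ref{onestep}) to $(g_k^p)_k$ and dividing by $p$, we get
$$\limsup_kv(g_k)\le\max\left(h_{top}(f),\ \frac{\log(8s)}p+\frac{\log^+\|(f^p)'\|_\infty}{pr}\right).$$
Letting $p$ go to infinity yields
\begin{equation}\label{final}
\limsup_kv(g_k)\le\max\left(h_{top}(f),\frac{R(f)}r\right).
\end{equation}

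For $r=+\infty$, inequality (\ref{final}) follows by applying it with arbitrarily large finite $r$. For $r=1$ it follows from $v(g_k)\le\frac1p\log^+\|(g_k^p)'\|_\infty$ by letting $k$ and then $p$ go to infinity. Since $h_{top}(g_k)\le v(g_k)$ by (\ref{hv}), the Main Theorem is proved. \qed

\section{Proof of Proposition \ref{length}}

The two inequalities are (\ref{hv}) and (\ref{final}) for the constant sequence $g_k=f$. Assume now that $h=h_{top}(f)\ge R(f)/r$, so that $v(f)=h$. If $h=0$, there is nothing more to prove. If $h>0$, let $\epsilon>0$ and $\Lambda=\max(1,\|f'\|_\infty)$. Then
$$\sum_{j\le(1+\epsilon)n}V_j(f)\le\sum_{j<n}V_j(f)+(\epsilon n+1)\Lambda^{\epsilon n}V_n(f).$$
By (\ref{hv}) the left side is at least $e^{(1+\epsilon)nh-o(n)}$, while the first sum on the right is at most $e^{nh+o(n)}$. Hence
$$\liminf_n\frac1n\log V_n(f)\ge(1+\epsilon)h-\epsilon\log\Lambda,$$
and we let $\epsilon$ go to zero. \qed

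\end{document}
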